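\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathcal{T}}
\def\B{\mathcal{B}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Discrete uniformization without edge flips]
{Existence and convergence of discrete uniformization maps without edge flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Sun and Wu showed that a Jordan domain has a specially constructed sequence of equilateral triangulations whose discrete uniformization maps exist and converge to the Riemann mapping. We remove the need for a special choice, without allowing edge flips. Every equilaterally triangulated polygon with three marked boundary vertices has a discrete uniformization map after a standard subdivision of absolutely bounded order and the removal of one small triangle at each unmarked corner of angle $\pi/3$. Along any approximating sequence the maps converge uniformly whenever they exist, with no Delaunay condition and no angle bound. For $C^1$ domains the polygons cut directly from the lattice already work. An example shows that the evident combinatorial condition alone does not guarantee existence.
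\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rodin and Sullivan \cite{RS}, confirming a conjecture of Thurston, proved that circle packings cut from the hexagonal lattice approximate the Riemann mapping. Their approximating maps always exist, by the Koebe--Andreev--Thurston theorem. For the vertex scaling of Luo \cite{luo} there is no such existence theorem, because the scaled lengths may violate the triangle inequality. Luo, Sun and Wu \cite[Theorem 1.2]{LSW} proved that each Jordan domain has \emph{some} approximating sequence for which the maps exist and converge. The order of subdivision required by their proof grows at least doubly exponentially with the number of corners of the polygon. This paper shows that \emph{every} approximating sequence will do after a bounded amount of refinement.

We first fix the terminology. An \emph{equilateral disk} $(P,\T)$ is a closed Jordan polygon $P\subset\C$ with a triangulation $\T$ by equilateral triangles. Their common side length $h$ is the \emph{mesh}. A \emph{marked disk} is an equilateral disk with three distinct boundary vertices $p,q,r$ in counterclockwise order. These cut $\partial P$ into three closed arcs, the \emph{sides}. Let $\Delta$ be a closed equilateral triangle of side $1$ with vertices labelled counterclockwise. The \emph{Riemann mapping} of a marked disk, or of a Jordan domain with three marked boundary points, is the homeomorphism $g$ from its closure onto $\Delta$ that is conformal inside and sends $p,q,r$ to the three vertices in order.

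\begin{definition}[\cite{LSW}]
A \emph{discrete uniformization map} of a marked disk is a homeomorphism $f:P\to\Delta$ that is affine on each triangle of $\T$, sends $p,q,r$ to the three vertices in order, and satisfies $|f(i)-f(j)|=e^{w_i+w_j}h$ on all edges $ij$, for some real function $w$ on the vertices.
\end{definition}

Such a map is unique if it exists \cite{bps}. Call an interior edge a \emph{bad chord} if both its ends lie on one side. A bad chord prevents existence, since $f$ would map it into $\partial\Delta$. An \emph{ear} is a vertex lying in only one triangle. An unmarked ear produces a bad chord, and this persists in the \emph{$n$-th standard subdivision}, in which each triangle is cut into $n^2$ equilateral triangles. For $n\ge3$, the \emph{trimmed $n$-th subdivision} is obtained from it by deleting the small triangle at each unmarked ear.

Let $\Omega$ be a Jordan domain with distinct boundary points $p,q,r$ in counterclockwise order. An \emph{approximating sequence} is a sequence of marked disks $(\Omega_k,\T_k,(p_k,q_k,r_k))$ whose meshes tend to $0$, whose marked vertices tend to $p,q,r$, and whose boundaries, suitably parametrized, converge uniformly to $\partial\Omega$. Our main result is the following.

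\begin{theorem}\label{main}
(a) If the disks of an approximating sequence have discrete uniformization maps $f_k$, then $f_k^{-1}$ converges uniformly on $\Delta$ to the inverse of the Riemann mapping of $(\Omega,(p,q,r))$.

(b) There is an absolute constant $n_0$ such that, for every marked disk and every $n\ge n_0$, the trimmed $n$-th subdivision has a discrete uniformization map.

In particular, for every approximating sequence, the discrete uniformization maps of the trimmed $n_0$-th subdivisions exist and converge as in (a).
\end{theorem}

The polygons used in \cite[\S6]{LSW} have no unmarked ears, so this contains \cite[Theorem 1.2]{LSW}. For smooth domains one can use the polygons cut from the lattice, as Thurston did, with no subdivision.

\begin{theorem}\label{smooth}
Suppose $\partial\Omega$ is a regular $C^1$ curve. Let $\mathcal L$ be a regular hexagonal triangulation of $\C$ with unit edges, none of them parallel to the tangent line at $p$, $q$ or $r$. Let $\Omega_h$ be the union of the closed vertex stars of $h\mathcal L$ contained in $\Omega$, and mark any boundary vertices $p_h\to p$, $q_h\to q$, $r_h\to r$. Then for all small $h$, $\Omega_h$ is a marked disk with a discrete uniformization map. These maps converge as in Theorem \ref{main}(a) when $h\to0$.
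\end{theorem}

Both existence statements come from one local criterion. Let $m_v$ be the number of triangles at a vertex $v$. Let $\Theta_v$ be $2\pi$, $\pi$ or $\pi/3$ according as $v$ is interior, on the boundary and unmarked, or marked. Define a function $b$ on the boundary edges, up to an additive constant, by
\begin{equation}\label{b}
b(e')-b(e)=m_v\pi/3-\Theta_v
\end{equation}
when $e$ ends and $e'$ begins at $v$ in the counterclockwise direction. This is consistent by the Gauss--Bonnet formula. One may think of $b(e)$ as the angle through which $e$ must turn to lie along its side of $\Delta$. Let $\B_N(v)$ be the union of the triangles having a vertex within combinatorial distance $N$ of $v$. Let $\mathcal C$ be the infinite lattice sector of angle $5\pi/3$, with its apex as the only marked vertex.

\begin{definition}\label{tame}
A marked disk is \emph{$N$-tame} if for each boundary vertex $v$, either

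(i) $b$ varies by at most $\pi$ over the edges of $\partial P$ in $\B_N(v)$, or

(ii) $\B_N(v)$, with the edges of $\partial P$ and the marked vertices in it, is congruent to some $\B_N(v')$ in $\mathcal C$.
\end{definition}

\begin{theorem}\label{exist}
There are absolute constants $N$ and $\epsilon_0>0$ such that an $N$-tame marked disk has a discrete uniformization map if and only if it has no bad chord. All angles of the image triangles are then at least $\epsilon_0$.
\end{theorem}

The exact analogue of the Koebe--Andreev--Thurston theorem would say that the absence of bad chords is always sufficient. This is false. Indeed, $\pi$ cannot be replaced by $5\pi/3$ in Definition \ref{tame}.

\begin{theorem}\label{counter}
There is a marked disk with $28$ triangles and no bad chord, on which $b$ varies by $5\pi/3$, that has no discrete uniformization map.
\end{theorem}

The closest result since \cite{LSW} is that of Lin and Liu \cite{LL}, who proved \cite[Conjecture 7.3]{LSW}. They obtain convergence, along every approximating sequence, of the piecewise projective maps of Gu--Luo--Sun--Wu \cite{glsw}. Those maps always exist because Delaunay flips are allowed. The result of \cite{LL} does not address existence on the given triangulation, nor scaled triangulations that fail to be Delaunay. On fixed triangulations, existence and convergence were proved by B\"ucking \cite{bu1,bu2} when the boundary values of $w$ are taken from a given conformal map, and in \cite{glw,lwz} for well-shaped triangulations of a smooth surface. There the required fineness depends on the map or the surface. Bobenko, Pinkall and Springborn \cite[\S1]{bps} observed numerically that the obvious necessary conditions suffice for triangulations that are neither too coarse nor nearly degenerate. Theorem \ref{exist} proves a statement of this kind for equilateral disks.

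Our main observation is that the angle through which a vertex scaling turns the edges is a harmonic function for uniformly positive conductances, whether or not the scaled triangulation is Delaunay. Its boundary values are given by $b$. From \cite{LSW} we take the linear interpolation of curvatures, the idea of a ratio lemma, and the summation of energies over concentric circles. Rotation angles of edges are also used in \cite{bu1}, and functions on midpoints of lattice edges appear in recent work on circle packings \cite{doyle}. The constants $N$ and $n_0$ come from a compactness argument, and we do not compute them.

In \S2 we introduce the rotation function, and in \S3 we estimate it. The existence statements are proved in \S4 and the convergence statements in \S5. In \S6 we prove Theorem \ref{counter} and list the remaining questions.

\section{Vertex scaling, a ratio lemma and the rotation function}

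The letter $C$ denotes positive constants, which are absolute unless stated otherwise. We take $h=1$ when the scale is irrelevant.

Put $x_i=h^{-1/2}e^{-w_i}$, so that the scaled length of $ij$ is $1/(x_ix_j)$. The scaled triangle $ijk$ is then similar to the triangle with sides $x_i,x_j,x_k$, and its angle $\theta_i$ at $i$ is opposite the side $x_i$. A \emph{generalized triangle} is a positive triple satisfying the weak triangle inequalities. It is \emph{degenerate} if, say, $x_k=x_i+x_j$. In that case $\theta_k=\pi$ and $\theta_i=\theta_j=0$. The angles are continuous in $x$, and $x_i<x_j$ implies $\theta_i\le\theta_j$.

\begin{proposition}[{\cite[Theorem 2.1]{luo}, \cite[\S4]{bps}}]\label{convex}
The map $(\log x_i)\mapsto(\theta_i)$ on generalized triangles is the restriction of the gradient of a convex $C^1$ function on $\R^3$. At a non-degenerate triangle its Jacobian is symmetric and positive semi-definite, with kernel spanned by $(1,1,1)$.
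\end{proposition}

It follows that any two generalized triangles satisfy
\begin{equation}\label{mono}
\sum_i(\log x_i-\log x_i')(\theta_i-\theta_i')\ge0 .
\end{equation}
Equality forces $\theta=\theta'$, because a convex $C^1$ function that is affine on a segment has constant gradient there.

For a marked disk and $t\in[0,1]$ put
$$\Theta_v^t=(1-t)m_v\pi/3+t\Theta_v.$$
A \emph{$t$-solution} is a positive function $x$ on the vertices whose triangles are all non-degenerate and whose angle sum at each $v$ is $\Theta^t_v$. Constants are $0$-solutions. A $1$-solution defines a flat disk with three geodesic sides and three angles $\pi/3$, that is, an equilateral triangle. So after rescaling it gives a discrete uniformization map.

The following is a version of \cite[Lemma 3.3]{LSW}.

\begin{lemma}\label{ratio}
In a $t$-solution, $x_u\le9x_v$ for all adjacent vertices $u,v$.
\end{lemma}

\begin{proof}
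Some angle at $v$ is at least $\pi/15$. By the sine law, $x\le x_v/\sin(\pi/15)<5x_v$ at the other two vertices of that triangle. Every neighbor of $v$ is at most four steps from one of these along the link of $v$. By the triangle inequality, each step changes $x$ by at most $x_v$.
\end{proof}

From now on all generalized triangles have side ratios at most $9$. Up to scale they form a compact set.

\begin{lemma}\label{cond}
There is an absolute constant $\Lambda\ge1$ such that for each such generalized triangle there are $\mu\in\R$ and $c_1,c_2,c_3\in[1/\Lambda,\Lambda]$ with
$$\log x_i-\mu=c_i(\theta_i-\pi/3),\qquad i=1,2,3.$$
\end{lemma}

\begin{proof}
By compactness it suffices to choose positive continuous $c_i$ near each given shape. If all angles are less than $2\pi/3$, the triangle is non-degenerate, and by the sine law we may take
$$c_i=\frac{\log\sin\theta_i-\log\sin(\pi/3)}{\theta_i-\pi/3}.$$
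This extends to a positive continuous function on $(0,2\pi/3)$. If $\theta_1\ge2\pi/3$, then $\theta_2,\theta_3<\pi/3$ and $x_1>\max(x_2,x_3)$. Near such a shape take $\mu=\frac12\log(x_1\max(x_2,x_3))$ and solve for the $c_i$.
\end{proof}

The \emph{medial graph} of $\T$ has a node for each edge, placed at its midpoint. It has a link for each corner of a triangle, joining the two edges at that corner. We give the link the conductance $c_i$ of Lemma \ref{cond}. A function $u$ is \emph{harmonic} at a node $e$ if $\sum_{e'}c_{ee'}(u(e')-u(e))=0$, the sum being over the nodes linked to $e$. It is \emph{subharmonic} if the sum is nonnegative.

Suppose $x$ defines generalized triangles with angle sum $2\pi$ at the interior vertices. Its \emph{rotation function} $\omega$ is defined on the edges, up to a constant, by
\begin{equation}\label{omega}
\omega(e')-\omega(e)=\theta-\pi/3
\end{equation}
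whenever $e'$ follows $e$ counterclockwise at a corner whose scaled angle is $\theta$. It is well defined because these increments sum to zero around each triangle and each interior vertex.

\begin{proposition}\label{harm}
The function $\omega$ is harmonic at every interior edge. For a $t$-solution it can be normalized so that $\omega=tb$ on the boundary edges.
\end{proposition}

\begin{proof}
Let $ijk$ be counterclockwise. Its contribution to the sum at the edge $ij$ is
$$c_i(\theta_i-\pi/3)-c_j(\theta_j-\pi/3)=\log x_i-\log x_j.$$
The other triangle at $ij$ contributes the opposite amount. For the second claim, add (\ref{omega}) over the corners at a boundary vertex and compare with (\ref{b}).
\end{proof}

\section{Estimates for the rotation function}

This section shows that $\omega$ is controlled by the nearby values of $b$, however complicated the polygon is elsewhere. We regard the medial graph of $\T$ as part of that of the whole lattice, and give the remaining links conductance $1$. Let $D(e,R)$ be the set of nodes at Euclidean distance less than $R$ from $e$. For a set $U$ of nodes, let $\partial U$ be the set of nodes outside $U$ that are linked to $U$. Put $d(e)=1+\dist(e,\partial P)$.

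\begin{lemma}\label{decay}
There is an absolute $\kappa\in(0,1)$ such that the following hold for $R\ge1$ and all conductances in $[1/\Lambda,\Lambda]$.

(a) If $u$ is harmonic on $D(e,R)$ and $e'$ is linked to $e$, then
$$|u(e)-u(e')|\le CR^{-\kappa}\osc_{D(e,R)}u.$$

(b) Let $P$ be an equilateral disk or a lattice sector, and let $U\subset D(e,R)$ be a set of interior edges of $P$ containing $e$. Suppose $u$ is harmonic on $U$, $u\le M$ on $\partial U$ with $M\ge0$, and $u\le0$ on $\partial U\cap D(e,R)$. Then $u(e)\le CM(d(e)/R)^\kappa$.
\end{lemma}

\begin{proof}
In (b), replace $u$ by its positive part on $U\cup\partial U$, extended by zero. The new function is subharmonic on $D(e,R)$ and lies in $[0,M]$. Since $P$ is simply connected, each circle about $e$ with radius in $[d(e),R-2]$ contains a point outside the interior of $P$. It therefore passes within distance $1$ of a zero of $u$.

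Let $a(s)$ be the oscillation of $u$ on $D(e,s)$ in case (a), and its maximum there in case (b). By iteration it suffices to find an absolute $L$ with $a(s)\le a(Ls)/2$ whenever $Ls\le R$ and $s\ge1$, respectively $s\ge d(e)$.

Normalize so that $a(Ls)=1$ and $0\le u\le1$ on $D(e,Ls)$. Take a cutoff $\eta$ that equals $1$ on $D(e,Ls/2)$, vanishes outside $D(e,3Ls/4)$, and has Lipschitz constant $4/(Ls)$. Write $\nabla$ for the difference along a link $e_1e_2$. Then
$$\sum c\,(\nabla(\eta u))^2=\sum c\,\nabla u\,\nabla(\eta^2u)+\sum c\,u(e_1)u(e_2)(\nabla\eta)^2\le C,$$
since the first sum on the right is at most $0$. So the energy of $u$ on $D(e,Ls/2)$ is at most $C$.

Let $s+3\le\rho\le Ls/2-3$. By the maximum principle, there are two nodes within distance $1$ of the circle of radius $\rho$ at which the values of $u$ differ by at least $a(s)$. Join them by a simple path of at most $C\rho$ links staying at distance less than $3$ from the circle. By the Cauchy--Schwarz inequality, the energy on this path is at least $a(s)^2/(C\rho)$. Summing over $\rho\in7\Z$ gives $a(s)^2\log L\le C$ for large $L$, as required.
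\end{proof}

We compare $\omega$ with its classical counterpart. Let $g$ be the Riemann mapping of the marked disk and let $\psi=\arg g'$. This function extends to each open boundary edge and is constant there. Near a boundary vertex $v$, the map $g-g(v)$ behaves like the power $3\Theta_v/(m_v\pi)$ of $z-v$. Hence the jumps of $\psi$ are given by (\ref{b}), and we normalize $b=\psi$ on the boundary edges. Bieberbach's inequality $|a_2|\le2$ for univalent functions gives
\begin{equation}\label{koebe}
|\nabla\psi(z)|\le\frac4{\dist(z,\partial P)},\qquad |\psi(e)-\psi(e')|\le8\quad\text{for linked edges $e,e'$ of $\T$}.
\end{equation}
To see the second bound, let $e$ be an edge of a triangle $\tau$. Then $g|_\tau$ extends univalently to the open rhombus formed by $\tau$ and its mirror image in $e$. If $e\subset\partial P$, this follows from Schwarz reflection and the convexity of $\Delta$. So $\psi$ changes by at most $4$ between the center of $\tau$ and the midpoint of $e$.

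\begin{lemma}\label{global}
For every $t$-solution and every edge $e$,
$$|\omega(e)-t\psi(e)|\le C\,d(e)^{\kappa/2}.$$
\end{lemma}

\begin{proof}
Put $\alpha=\kappa/2$. Let $M$ be the maximum of $|\omega-t\psi|/d^\alpha$ over the edges. We may assume $M>0$, so that it is attained at an interior edge $e$. The two signs are treated alike, so suppose $\omega(e)>t\psi(e)$. Write $d=d(e)$ and let $K>1$ be a constant to be chosen. Let $U$ be the component of $e$ in the set of interior edges $e'\in D(e,Kd)$ with $d(e')>d/K$.

We claim that $|\psi-\psi(e)|\le A$ on $U\cup\partial U$, where $A=CK^4$. If $d\le10K$, then $U$ has at most $CK^4$ nodes. Otherwise $U$ is covered by $CK^4$ squares of side $d/(10K)$ that meet it, and by (\ref{koebe}) $\psi$ varies by at most $1$ on each. In both cases $\psi(U)$ is covered by $CK^4$ unit intervals. The claim follows because $U$ is connected and $\psi$ changes by at most $8$ along a link.

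A node of $\partial U\cap D(e,Kd)$ is a boundary edge or has $d(e')\le d/K$. So $\omega-t\psi\le M(d/K)^\alpha$ there. On all of $\partial U$ we have $\omega-t\psi\le M(3Kd)^\alpha$. Apply Lemma \ref{decay}(b) to $\omega-t\psi(e)-A-M(d/K)^\alpha$ with $R=Kd$. It gives
$$Md^\alpha\le A+Md^\alpha\big(K^{-\alpha}+C(3K)^\alpha K^{-\kappa}\big).$$
For a large absolute $K$ the bracket is at most $1/2$, and so $M\le2A$.
\end{proof}

\begin{proposition}\label{local}
The following hold for every $t$-solution on every marked disk.

(a) Each angle $\theta$ adjacent to an edge $e$ satisfies $|\theta-\pi/3|\le Cd(e)^{-\kappa/2}$.

(b) Given $s\ge1$ and $\epsilon>0$, there is $R=R(s,\epsilon)$ with this property. Suppose $v$ is a boundary vertex, and $b$ takes values in a compact interval $I$ on the boundary edges in $\B_R(v)$. Then $\dist(\omega(e),tI)\le\epsilon$ for all edges $e$ in $\B_s(v)$.
\end{proposition}

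\begin{proof}
(a) We may assume $d(e)\ge10$. By (\ref{koebe}) and Lemma \ref{global}, the oscillation of $\omega$ on $D(e,d(e)/2)$ is at most $Cd(e)^{\kappa/2}$. Now use Lemma \ref{decay}(a) and (\ref{omega}).

(b) From any edge $e'$, follow a shortest segment to $\partial P$. Use the first bound in (\ref{koebe}) until the distance to $\partial P$ is $3$, and the second bound afterwards. We reach a boundary edge $e^*$, at most $Cd(e')$ links from $e'$, with $|\psi(e')-b(e^*)|\le C(1+\log d(e'))$. By Lemma \ref{global},
\begin{equation}\label{near}
|\omega(e')-tb(e^*)|\le Cd(e')^{\kappa/2}.
\end{equation}

Let $e$ be an interior edge in $\B_s(v)$ and let $\rho\ge s$. Let $U$ be the component of $e$ among the interior edges in $D(e,\rho)$. It has at most $C\rho^2$ nodes. So if $R$ is large in terms of $\rho$, the edges of $U\cup\partial U$ and their associated edges $e^*$ all lie in $\B_R(v)$. Then $\omega-t\max I$ is at most $C\rho^{\kappa/2}$ on $\partial U$, by (\ref{near}). It is at most $0$ on $\partial U\cap D(e,\rho)$, which consists of boundary edges. Lemma \ref{decay}(b) gives $\omega(e)-t\max I\le Cs^\kappa\rho^{-\kappa/2}$, which is less than $\epsilon$ for large $\rho$. The lower bound is proved in the same way.
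\end{proof}

\section{Existence of discrete uniformization maps on tame disks}

We deform the equilateral metric through $t$-solutions. Two lemmas prevent a triangle from degenerating on the way.

\subsection{A degenerate triangle at an interior vertex}

\begin{lemma}\label{flower}
Suppose the six generalized triangles at a vertex $k$ have angle sum $2\pi$ at $k$, and one of them has angle $\pi$ at $k$. Then $\omega$ varies by more than $\pi$ over their edges.
\end{lemma}

\begin{proof}
Suppose not. Label the neighbors $v_0,\dots,v_5$ counterclockwise, so that $x_k=x_{v_5}+x_{v_0}$. A reflection changes the sign of $\omega$, so we may assume $x_{v_0}\le x_k/2$. Let $\alpha_j$ be the angle at $k$ in $kv_{j-1}v_j$. Then $\alpha_1+\dots+\alpha_5=\pi$. Let $\beta$, $\beta'$ and $\gamma$ be the angles at $v_0$ in $kv_0v_1$, at $v_5$ in $kv_4v_5$, and at $v_4$ in $kv_3v_4$. If $\omega(kv_0)=0$, then (\ref{omega}) gives
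\begin{gather*}
\omega(v_0v_1)=\tfrac\pi3-\beta,\qquad \omega(kv_5)=-\tfrac{2\pi}3,\qquad \omega(v_4v_5)=\beta'-\pi,\\
\omega(kv_4)=-\tfrac\pi3-\alpha_5,\qquad \omega(v_3v_4)=\gamma-\tfrac{2\pi}3-\alpha_5 .
\end{gather*}
Every value of $\omega$ is at least $\omega(v_0v_1)-\pi$. Hence
\begin{equation}\label{three}
\beta'\ge\tfrac\pi3-\beta,\qquad \alpha_5\le\tfrac\pi3+\beta,\qquad \gamma\ge\alpha_5-\beta .
\end{equation}

If $\beta=0$, then $\omega$ attains its minimum at $kv_5$. This is impossible, since $\omega$ is harmonic there and is larger at $kv_0$. So $0<\beta\le\alpha_1$, and the sine law gives $\beta\le\pi/6$. By (\ref{three}), $0<\beta'\le\alpha_5\le\pi/2$. Thus $kv_0v_1$ and $kv_4v_5$ are non-degenerate, and
\begin{equation}\label{sines}
1=\frac{x_{v_0}}{x_k}+\frac{x_{v_5}}{x_k}
=\frac{\sin\beta}{\sin\alpha_1}+\frac{\sin\beta'}{\sin\alpha_5}
\ge\frac{\sin\beta}{\sin\alpha_1}+\frac{\sin(\frac\pi3-\beta)}{\sin\alpha_5}.
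\end{equation}
We have $\sin\alpha_5\le\sin(\frac\pi3+\beta)=\sin(\frac\pi3-\beta)+\sin\beta$. So (\ref{sines}) gives $\sin\alpha_1\ge\sin(\frac\pi3+\beta)$, and therefore $\alpha_1\ge\frac\pi3+\beta$.

If $\alpha_5\le\frac\pi3+\frac\beta2$, then (\ref{sines}) gives $1\ge\sin\beta+2\sin(\frac\pi6-\frac\beta2)$. The right side is concave on $[0,\frac\pi6]$. It equals $1$ at $0$ and equals $\frac12+2\sin\frac\pi{12}>1$ at $\frac\pi6$. So it exceeds $1$ on $(0,\frac\pi6]$, and we conclude that $\alpha_5>\frac\pi3+\frac\beta2$.

The third angle of $kv_4v_5$ is now $\pi-\alpha_5-\beta'<\frac\pi3+\frac\beta2<\alpha_5$. Hence $x_{v_4}<x_k$, and so $\alpha_4\ge\gamma\ge\alpha_5-\beta$. This yields $\alpha_1+\alpha_4+\alpha_5\ge\frac\pi3+2\alpha_5>\pi$, a contradiction.
\end{proof}

\subsection{The sector of angle $5\pi/3$}

\begin{lemma}\label{cone}
Let $x$ define generalized triangles on $\mathcal C$. Suppose the angle sums are $2\pi$ at interior vertices, $\Theta\in[\pi/3,5\pi/3]$ at the apex, and $\pi$ at the other boundary vertices. If $\omega$ is bounded and the angles tend to $\pi/3$ at infinity, then all angles are at least $\pi/15$.
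\end{lemma}

The proof compares $x$ with its mirror images by means of (\ref{mono}). The same pairing is used in \cite{hex} to compare a flat vertex scaling with its translates.

\begin{proof}
Extend $x$ to the double of $\mathcal C$, which consists of ten sectors of angle $\pi/3$. Let $x'$ be the image of $x$ under the reflection in one of the rays separating these sectors, and let $\theta'$ denote its angles. The angle sums of $x$ and $x'$ agree at every vertex. So there is a function $\phi$ on the edges whose counterclockwise increment at each corner is $\theta-\theta'$. On each sector, $\phi$ is a constant plus two copies of $\pm\omega$. Hence $\phi$ is bounded. In this proof, constants may depend on $\sup|\phi|$.

Put $u=\log x-\log x'$. For a function $\chi$ on the edges and a triangle $\tau$, let $E_\tau(\chi)=\sum_{i\in\tau}u_i\,\partial_i\chi$, where $\partial_i\chi$ is the increment of $\chi$ at the corner $i$. Adding a constant to $u$ does not change $E_\tau$. If $\chi$ has finite support, then grouping terms by vertices gives $\sum_\tau E_\tau(\chi)=0$.

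By (\ref{mono}), $E_\tau(\phi)\ge0$. Outside a finite set of triangles both shapes are nearly equilateral. There Proposition \ref{convex} gives $(\osc_\tau u)^2\le CE_\tau(\phi)$. Let $|e|$ be the distance to the apex, and put
$$\eta(e)=\min\{1,(2-\log|e|/\log R)^+\},\qquad \eta_\tau=\max_{e\subset\tau}\eta(e),$$
with $R$ so large that $\eta=1$ on the finite set. We have
$$|E_\tau(\eta^2\phi)-\eta_\tau^2E_\tau(\phi)|\le C\eta_\tau\,\osc_\tau\eta\,\osc_\tau u .$$
Summing and using the Cauchy--Schwarz inequality, we obtain
$$\sum_\tau\eta_\tau^2E_\tau(\phi)\le C\sum_\tau(\osc_\tau\eta)^2\le C/\log R .$$
So $E_\tau(\phi)=0$ for all $\tau$, and $\theta=\theta'$.

The angles are thus symmetric about each ray. Therefore $\omega$ is constant along each ray, and each angle at the apex is $\Theta/5$. On a sector of angle $\pi/3$, the two boundary values of $\omega$ differ by $\pi/3-\Theta/5\le4\pi/15$. Lemma \ref{decay}(b) with $R\to\infty$ shows that $\omega$ lies between these values throughout the sector. The lemma follows from (\ref{omega}).
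\end{proof}

\subsection{A proof of Theorem \ref{exist}}

We claim that there are $N$ and $\epsilon_0>0$ such that every $t$-solution on an $N$-tame disk without bad chords has all angles at least $\epsilon_0$.

Suppose not. Then for each $n$ there is an $n$-tame disk without bad chords, carrying a $t_n$-solution with a triangle $\tau_n$ that has an angle less than $1/n$. By Proposition \ref{local}(a), $\tau_n$ is at bounded combinatorial distance from a boundary vertex $a_n$. After passing to a subsequence, $t_n\to t$ and one of the following two cases holds.

\emph{Case 1: $b$ varies by at most $\pi$ on the boundary edges in $\B_{R_n}(a_n)$, for some $R_n\to\infty$.} This includes alternative (ii) of Definition \ref{tame} when the distance from $a_n$ to the apex tends to infinity.

Let $S$ be the union of the triangles meeting $\tau_n$. We may assume that $S$, with its boundary edges and marked vertices, does not depend on $n$. By Lemma \ref{ratio} we may also assume that $x$, up to scale, and $\omega$, up to a constant, converge on $S$. By Proposition \ref{local}(b), the limit $\omega$ varies by at most $t\pi$ on $S$. The limit of $\tau_n$ is a degenerate triangle $kji$ with angle $\pi$ at $k$. By Lemma \ref{flower}, $k$ is a boundary vertex.

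The vertex $k$ is not an ear, because ears are marked and have $\Theta^t=\pi/3$. So we may assume that $ki$ is an interior edge, with second triangle $kil$. After a reflection if necessary, $kji$ and $kil$ are counterclockwise. Let $\alpha$ and $\beta$ be the angles of $kil$ at $k$ and $i$. Since $x_i<x_k$,
$$\beta\le\alpha\le\Theta_k^t-\pi\le\tfrac{2\pi}3(1-t).$$
On the other hand, $t\pi\ge\omega(il)-\omega(kj)=\pi-\beta$. These inequalities force $t=1$ and $\beta=0$.

Thus $\omega$ attains its maximum on $S$ at $il$ and its minimum at $kj$. Both are linked to $ki$, where the value is strictly in between. By Proposition \ref{harm}, both are boundary edges. Differences of $b$ are multiples of $\pi/3$, so $b(il)-b(kj)=\pi$ for large $n$. The oriented boundary edges $kj$ and $il$ are antiparallel, so the Riemann mapping sends them to segments with the same direction. They therefore lie on the same side, and $ki$ is a bad chord. This is a contradiction.

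\emph{Case 2: alternative (ii) holds at $a_n$, with the apex at bounded distance.} By Lemma \ref{ratio} and a diagonal argument, the solutions converge up to scale to a function $x$ on $\mathcal C$. It has the angle sums of Lemma \ref{cone} and a degenerate triangle. Its rotation function is bounded, by Proposition \ref{local}(b). Its angles tend to $\pi/3$ at infinity: use Proposition \ref{local}(a) far from $\partial\mathcal C$, and use (b), with $I$ a point, near $\partial\mathcal C$. This contradicts Lemma \ref{cone}, and the claim is proved.

Now fix an $N$-tame disk without bad chords, and let $J$ be the set of $t\in[0,1]$ for which a $t$-solution exists. Then $0\in J$. By the claim and Lemma \ref{ratio}, $J$ is closed. By Proposition \ref{convex}, the derivative of the map from $\log x$ to the angle sums has only the constants in its kernel. So this map is a submersion into the hyperplane defined by the Gauss--Bonnet formula, which contains every $\Theta^t$. Hence $J$ is open in $[0,1]$, and $1\in J$. The converse was noted in \S1. \qed

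\subsection{A proof of Theorem \ref{main}(b)}

Let $n\ge n_0=2N+6$. An interior edge of the $n$-th subdivision with both ends on $\partial P$ cannot lie along an edge of $\T$. So it cuts off a corner of a triangle of $\T$, between two boundary edges. That corner is an ear. If the ear is marked, the ends of the edge lie on different sides. If it is unmarked, trimming turns the edge into a boundary edge. So the trimmed subdivision has no bad chord.

Each of its boundary vertices $v$ is within $n/2$ steps of a boundary vertex $v'$ of $\T$. All vertices of $\B_N(v)$ are then within $n-2$ steps of $v'$, and so lie in the open star of $v'$ in $\T$. Over the boundary edges in $\B_N(v)$, the function $b$ therefore varies by at most $|m_{v'}\pi/3-\Theta_{v'}|$. This holds at a trimmed ear too, where the jump is split into two equal jumps. The bound is at most $\pi$ unless $v'$ is marked and $m_{v'}=5$, in which case (ii) holds. So the trimmed subdivision is $N$-tame, and Theorem \ref{exist} applies. \qed

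\subsection{Existence in Theorem \ref{smooth}}

Every point of $\Omega$ at distance more than $2h$ from $\partial\Omega$ is interior to $\Omega_h$. Let $W$ be the set of vertices whose closed stars lie in $\Omega$. Suppose the edge $ij$ lies in exactly one triangle $ijk$ of $\Omega_h$. Then $k\in W$ and $i,j\notin W$. Let $\nu$ be the outward normal of $\Omega$ at a nearest boundary point. Since $\partial\Omega$ is $C^1$, translating the star of $k$ by one step in a direction whose angle with $\nu$ exceeds $\pi/2$ by a fixed amount keeps it inside $\Omega$ for small $h$. So $i-k$ and $j-k$ make angles at most $\pi/2+o(1)$ with $\nu$, uniformly as $h\to0$. Hence
\begin{equation}\label{dir}
\text{each oriented edge of $\partial\Omega_h$ is within $\pi/3+o(1)$ of the tangent to $\partial\Omega$.}
\end{equation}

Foliate a collar of $\partial\Omega$ by the flow lines of a smooth vector field close to $\nu$. Each line starts inside $\Omega_h$ and ends outside. By (\ref{dir}) it crosses boundary edges only outwards, so it crosses exactly one if it misses the vertices. The boundary edges thus form a single closed path that projects homeomorphically onto $\partial\Omega$. So $\Omega_h$ is an equilateral disk, and $\partial\Omega_h\to\partial\Omega$ uniformly.

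By (\ref{dir}), each boundary edge advances at least $(1/2-o(1))h$ along the tangent. If an interior edge had both ends on the boundary, they would therefore be joined by two boundary edges. These three edges would bound a triangle of $\Omega_h$ with no vertex in $W$, which is impossible. So there is no bad chord.

The boundary edges in any $\B_N(v)$ lie on an arc of length $O(Nh)$, which contains at most one marked vertex. By (\ref{dir}), the edge directions vary by at most $2\pi/3$ along this arc. Near $p,q,r$ they vary by at most $\pi/3$, because the tangent there is not a lattice direction. A marked vertex adds $2\pi/3$ to $b$. So $b$ varies by at most $\pi$ in all cases, and Theorem \ref{exist} applies. The convergence in Theorem \ref{smooth} follows from Theorem \ref{main}(a), which we prove next. \qed

\section{A proof of the convergence theorem}

This section depends only on \S2. The following estimate takes the place of the rigidity theorems used in \cite{RS,LSW,LL}. We write $|f(e)|$ for the length of the image of an edge.

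\begin{proposition}\label{energy}
Every discrete uniformization map satisfies
$$\int_P|\bar\partial f|^2\le C\sum_{e\subset\partial P}|f(e)|^2\le3C\max_{e\subset\partial P}|f(e)|.$$
\end{proposition}

\begin{proof}
For a triangle $\tau$, let $\ell$ be the diameter of $f(\tau)$, and put
$$Q_\tau=\sum_{i\in\tau}(\pi/3-\theta_i)x_i^{-4}=\sum_{i\in\tau}(\pi/3-\theta_i)(x_i^{-4}-e^{-4\mu}),$$
with $\mu$ as in Lemma \ref{cond}. The number $e^\mu$ lies between the least and the greatest $x_i$. By Lemma \ref{ratio}, each $x_i^{-2}$ is comparable to $\ell$. So Lemma \ref{cond} and the mean value theorem give $\ell^2\sum_i(\theta_i-\pi/3)^2\le CQ_\tau$.

The quantity $\ell^{-2}\int_\tau|\bar\partial f|^2$ is a bounded function of the shape of $f(\tau)$. It vanishes to second order at the equilateral shape. Hence $\int_\tau|\bar\partial f|^2\le CQ_\tau$. Grouping terms by vertices gives
$$\sum_\tau Q_\tau=\sum_v(m_v\pi/3-\Theta_v)x_v^{-4}.$$
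Interior vertices contribute nothing. By Lemma \ref{ratio}, a boundary vertex contributes at most $C|f(e)|^2$, where $e$ is the boundary edge beginning there. The second inequality holds because $\Delta$ has perimeter $3$.
\end{proof}

The next statement needs no limiting domain.

\begin{theorem}\label{free}
Let $P_k$ be marked disks with discrete uniformization maps $f_k$ and Riemann mappings $g_k$. If $\max_{e\subset\partial P_k}|g_k(e)|\to0$, then $\sup_{P_k}|f_k-g_k|\to0$.
\end{theorem}

\begin{proof}
The map $F_k=f_k\circ g_k^{-1}$ is a homeomorphism of $\Delta$ fixing the vertices. By conformal invariance,
$$\int_\Delta|\bar\partial F_k|^2=\int_{P_k}|\bar\partial f_k|^2,\qquad
\int_\Delta|\partial F_k|^2=\operatorname{Area}(\Delta)+\int_\Delta|\bar\partial F_k|^2 .$$
Both are bounded, by Proposition \ref{energy}. Extend $F_k$ by repeated reflection in the sides to a homeomorphism of $\C$. It lies in $W^{1,2}_{loc}$, and its energy on unit disks is uniformly bounded.

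For $\rho<1/2$ and any $z$, the Cauchy--Schwarz inequality gives a circle about $z$, with radius in $(\rho,1)$, whose image has length at most $C/\sqrt{\log(1/\rho)}$. This is the Courant--Lebesgue lemma. The image of the circle encloses the image of the disk. Hence the $F_k$ are uniformly equicontinuous.

It follows that $\max_{e\subset\partial P_k}|f_k(e)|\to0$. By Proposition \ref{energy}, $\bar\partial F_k\to0$ in $L^2_{loc}$. So every subsequential limit $F$ is entire, by Weyl's lemma. The function $F(z)-z$ is doubly periodic and vanishes at the vertices of $\Delta$, so it is zero. Thus $F_k$ tends to the identity uniformly on $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $g_k$ and $g$ be the Riemann mappings of $\Omega_k$ and $\Omega$. Rad\'o's theorem states that uniform convergence of the boundary curves, together with convergence of the marked points, implies that $g_k^{-1}\to g^{-1}$ uniformly on $\Delta$. See \cite{pom}, or \cite[Theorem 6.3]{LSW} with $K=1$. Since $g^{-1}$ is injective on the compact set $\Delta$ and the meshes tend to $0$, we get $\max_{e\subset\partial\Omega_k}|g_k(e)|\to0$. By Theorem \ref{free}, $F_k=f_k\circ g_k^{-1}$ tends uniformly to the identity, and hence so does $F_k^{-1}$. Therefore $f_k^{-1}=g_k^{-1}\circ F_k^{-1}\to g^{-1}$ uniformly.
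\end{proof}

Trimming moves the boundary by less than the mesh. So the trimmed subdivisions of an approximating sequence again form an approximating sequence, which gives the last sentence of Theorem \ref{main}.

\section{A counterexample and some questions}

\subsection{A proof of Theorem \ref{counter}}

Let $\zeta=e^{i\pi/3}$, and let $H$ be the hexagon with vertices $2\zeta^j$, divided into $24$ unit triangles. Put
\begin{gather*}
o=0,\quad v=\zeta,\quad u=2\zeta,\quad r=3\zeta,\quad p=1+\zeta,\\
q=p+1,\quad u'=u+1,\quad c=u-1,\quad c'=r-1 .
\end{gather*}
Attach the triangles $pqu'$, $pu'u$, $ucc'$ and $uc'r$ to $H$, and mark $p,q,r$. The sides are the edge $pq$, the path $qu'ur$, and the path that runs from $r$ through $c'$ and $c$ and then along $\partial H$ to $p$. The interior edges with both ends on the boundary are $pu'$, $pu$, $uc$ and $uc'$, and none is bad. Starting from the edge that ends at $p$, the function $3b/\pi$ takes the values $0,4,4,3,5,5,4,5$ and then decreases to $0$.

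Suppose a discrete uniformization map exists. From now on each letter denotes the image of its vertex, and angles are in degrees. Move $\Delta$ by an isometry into the closed upper half-plane, with $p=0$ and $r=1$. Put $Y_z=2x_z^2\im z$ for each vertex $z$. We bound $Y_v$ using the four attached triangles, and then show that $H$ cannot accommodate this bound. Both steps use inversion at a vertex, as in \cite{bps,bu2}.

\emph{Step 1.} If $k,l$ are opposite an interior edge $ij$, then $|ik|/|jk|=|il|/|jl|$. By the angle bisector theorem, $pu'$ bisects $\angle qpu$ and $uc'$ bisects $\angle cur$. Put
$$\gamma=\angle upr,\qquad 2\phi=\angle cur,\qquad \sigma=\angle puc=120-\gamma-2\phi,\qquad \rho=\angle pvc .$$
The area of $ucc'$ gives $Y_u=2\sin\phi$. Also $Y_u=2(x_u/x_p)\sin\gamma$. So the sine law in $pu'u$ gives
\begin{equation}\label{e1}
\sin\phi=\frac{\sin\gamma\,\sin(60+\gamma)}{\sin(30-\gamma/2)}.
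\end{equation}
The right side increases with $\gamma\in(0,60)$. At $\gamma=13.2$ it lies between $0.5504$ and $0.5505$, and then $33.39<\phi<33.40$.

Since $v$ lies inside the triangle $puc$, the angle $\chi=(\rho-\sigma)/2$ is positive. Write $z^*=x_p^{-2}/\bar z$. Then
$$|u^*-v^*|=1,\qquad |c^*-u^*|=|c^*-v^*|,\qquad \im u^*=Y_u/2,\qquad \im v^*=Y_v/2.$$
Moreover $\angle0c^*u^*=\sigma$ and $\angle0c^*v^*=\rho$. So the isosceles triangle $u^*c^*v^*$ has legs $1/(2\sin\chi)$, and
\begin{equation}\label{e2}
\sin\chi=\frac{\sin\sigma}{2\sin\phi},\qquad Y_v=\frac{\sin\rho}{\sin\chi},\qquad \arg(v^*-u^*)=90-\sigma-\chi .
\end{equation}
As $\arg v^*<\arg u^*=\gamma$, we have $90-\sigma-\chi<\gamma$. Consequently
\begin{equation}\label{e3}
\chi>2\phi-30,\qquad \rho>90-\gamma+\chi,\qquad Y_v<2\sin\phi+2\sin\gamma .
\end{equation}

If $\gamma\ge13.2$, then $\phi>33.39$ and $\sigma<40.02$. By (\ref{e1}) and (\ref{e2}), $\chi<35.8<2\phi-30$, contrary to (\ref{e3}). So $\gamma<13.2$. Then $\phi<33.4$, $40<\sigma<120$ and $\chi>35.7$. Now (\ref{e2}) and (\ref{e3}) give
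\begin{equation}\label{e4}
Y_v<1.56,\qquad \rho>112.5,\qquad 2\sin\rho>Y_v .
\end{equation}

\emph{Step 2.} Put $y_o=1.85$ and $y_v=1.56$, and put $y=1.32$ at the other five interior vertices. Let $\lambda$ be the minimum of $Y/y$ over the seven interior vertices, attained at $z$. By (\ref{e4}), $0<\lambda<1$.

Let $M(\xi)=(\xi-\bar z)/(\xi-z)$. For consecutive neighbors $j,k$ of $z$, direct computation gives
$$|M(j)-M(k)|=Y_z,\qquad |M(j)|^2=1+Y_zY_j .$$
So the six points $M(j)$ span an equilateral hexagon $\Pi$. Since $M(\xi)-1$ is a constant multiple of $1/(\xi-z)$, each ray from $1$ meets $\partial\Pi$ exactly once.

We claim that $0\in\Pi$. Otherwise some side $M(j)M(k)$ crosses the interval $(0,1)$. It then contains a chord of the unit circle separating $0$ from $1$. All vertices of $\Pi$ on the circle must lie on the closed minor arc cut off by this chord. So any two of them are at distance at most $Y_z$, with equality only for the two ends of the arc. There are three cases.

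If $z\ne o,v$, then $z$ has three consecutive neighbors on $\R$. Their images give two pairs at distance $Y_z$, which is impossible. If $z=v$, then $|M(p)-M(c)|=2\sin\rho>Y_v$, which is again impossible. If $z=o$, we use that the side is at least as long as the sum of the tangents to the circle from its ends. This says $\sqrt{Y_j}+\sqrt{Y_k}\le\sqrt{Y_o}$, so $2\sqrt{1.32}\le\sqrt{1.85}$, which is false. The claim follows. Hence the angles subtended at $0$ by the sides of $\Pi$ add up to at least $360$.

\emph{Step 3.} Suppose $0\le s_1\le Y_j/\lambda$, $0\le s_2\le Y_k/\lambda$ and $|s_1-s_2|\le y_z$. Put $R_i^2=1+y_zs_i$, and let $\vartheta$ be the angle opposite $y_z$ in a triangle with sides $R_1,R_2,y_z$, so that
$$\cos\vartheta=\frac{2+y_z(s_1+s_2-y_z)}{2R_1R_2}.$$
We claim that $M(j)M(k)$ subtends at most $\vartheta$. After division by $\lambda$, this side has length $y_z$ and its ends have moduli $r_i\ge R_i$. The function $r_1^2+r_2^2-2r_1r_2\cos\vartheta$ is convex. At $(R_1,R_2)$ it equals $y_z^2$, and its partial derivatives there are nonnegative because $|s_1-s_2|\le y_z$. So it is at least $y_z^2$ at $(r_1,r_2)$, and an angle greater than $\vartheta$ would make the side too long. The values we need are as follows.
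$$
\begin{array}{c|c|ccc|cc}
y_z&1.85&1.32&1.32&1.32&1.56&1.56\\
s_1&1.32&0&0&1.32&0&1.32\\
s_2&1.32&0&1.32&1.85&1.32&1.85\\ \hline
\vartheta<&59.9&82.7&52.9&43.8&62.4&49.2
\end{array}
$$

If $z=o$, the total angle is less than $6\cdot59.9$. If $z\ne o,v$, it is less than $2(82.7+52.9+43.8)=358.8$.

Finally let $z=v$. The point $M(u)$ lies on the perpendicular bisector of the chord $M(p)M(c)$, which has length $2\sin\rho$. So each side at $M(u)$ subtends $\rho$ or $180-\rho$. The first value would give $Y_v\ge2\sin(\rho/2)>1.6$, contrary to (\ref{e4}). So the total angle is less than $2(67.5+62.4+49.2)=358.2$.

In every case the total is less than $360$, contradicting Step 2. \qed

\subsection{Questions}

Three points are left open. First, we do not know the least possible $n_0$ in Theorem \ref{main}. Second, differences of $b$ are multiples of $\pi/3$, so by Theorems \ref{exist} and \ref{counter} the largest multiple allowed in Definition \ref{tame}(i) is $\pi$ or $4\pi/3$. We do not know which. Third, the marked vertices in Theorem \ref{counter} are close to each other. We have not decided whether existence can fail for infinitely many terms of an approximating sequence without bad chords.

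\end{document}
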